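\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title{The genera of supersingular curves\\ in a fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $\cG_p$ be the set of genera of smooth supersingular curves over $\F_p$. Whether every genus occurs in characteristic $p$ is an old question. We show that there is no congruence obstruction when $p\geq5$: the set $\cG_p$ contains a positive proportion of every arithmetic progression. For $p\equiv1\pmod 4$ we prove, moreover, that $\cG_p$ contains almost every integer which is not an odd multiple of $p$, so that its lower density exceeds $1-1/(2p)$. For $p=3$ we obtain almost all multiples of $3$ and a positive proportion of the integers congruent to $1$ modulo $3$.
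\end{abstract}

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a finite field of characteristic $p$. One calls $C$ \emph{supersingular} if its Jacobian $J(C)$ is isogenous over $\Fbar$ to the $g$-th power of a supersingular elliptic curve. It has long been asked whether such a curve exists for every $p$ and every $g$ (see \cite[Question 2.2]{Pri} and \cite[\S13]{vdG}). We fix $p$ and study the set $\cG_p$ of those $g$ for which there is one defined over $\F_p$.

Characteristic $2$ is understood: van der Geer and van der Vlugt \cite{GV} obtained every genus from fibre products of Artin--Schreier curves. For odd $p$ their construction gives the integers whose digits in base $p$ are $0$ and $(p-1)/2$, a set of density zero (\cite[Proposition 13.4]{vdG}; see also \cite{KP}). Every $g\leq4$ occurs over $\Fbar$ (see \cite{KHS}), and the recent preprint \cite{G5} treats $g=5$. Many other examples are quotients of Fermat curves; these are studied in \cite{Aok}, \cite{Re}, \cite{BP} and \cite{Sch}, the works closest to ours. We know of no published proof that $\cG_p$ has positive density for an odd $p$.

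Throughout, $p$ is a fixed odd prime, on which all implied constants may depend. An affine equation stands for its smooth projective model. The letters $\ell$ and $q$ denote primes, $\ord_c(p)$ is the order of $p$ modulo $c$, and $\omega(n)$ is the number of prime factors of $n$. By ``almost all'' we mean all outside a set of natural density zero.

\subsection{Genera in arithmetic progressions}

The genera coming from \cite{GV} lie in two classes modulo $p$. The main result of Section~\ref{sec: AP} shows that no restriction of this kind holds for supersingular curves in general, at least when $p\geq5$.

\begin{teo}\label{teo: AP}
If $p\geq5$, then $\cG_p$ meets every arithmetic progression in a set of positive lower density. If $p=3$, the same holds for every progression which is not contained in the class $2\bmod 3$.
\end{teo}

The curves that we use are cyclic covers of the line of genus given by
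\begin{equation}\label{eq: genus1}
2g-2=N-e_1-e_2-e_3\,,
\end{equation}
where $N$ divides some $p^k+1$ and the $e_i$ are pairwise coprime divisors of $N$. We count the values of (\ref{eq: genus1}) by a second moment argument in the manner of Romanov \cite{Rom}.

\subsection{Almost all genera}

By assembling the twists of one Artin--Schreier curve and passing to a quotient, one obtains a second family, with
\begin{equation}\label{eq: genus2}
2g=c\,(n-1)\,.
\end{equation}
Here $n$ divides some $p^k+1$, but $c$ is subject only to a mild condition. In Section~\ref{sec: almost} we exploit this freedom.

\begin{teo}\label{teo: almost}
If $p\equiv1\pmod4$, then $\cG_p$ contains almost all the positive integers that are not odd multiples of $p$. The set $\cG_3$ contains almost all the positive multiples of $3$.
\end{teo}

The two theorems together give the following.

\begin{coro}
The lower density of $\cG_p$ is greater than $1-1/(2p)$ if $p\equiv1\pmod4$, and greater than $1/3$ if $p=3$.
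\end{coro}

Theorem~\ref{teo: almost} rests on a narrow inequality. A typical integer has about $(\log z)^{\log2}$ divisors composed of primes up to $z$, while the values of $n$ that we allow have density about $(\log z)^{-11/16}$ near $z$, and $\log 2>11/16$. Thresholds at $\log2$ are familiar from the theory of sets of multiples (see \cite{HT}). Large prime values of $n$ would not suffice, by a theorem of Erd\H os and Wagstaff \cite{EW}.

These results fall short of a complete answer to the question above. We do not obtain every large genus. Among the odd multiples of a prime $p\equiv1\pmod4$, and in the class $1\bmod3$ when $p=3$, we obtain only a positive proportion. We prove nothing about the class $2\bmod3$ when $p=3$. Remark~\ref{rem: classes} explains why (\ref{eq: genus2}) misses these classes.

\section{Two families of supersingular curves}

We say that a positive integer is \emph{semiprimitive} if it divides $r+1$ for some $r=p^k$ with $k\geq1$. The Hermitian curve $x^{r+1}+y^{r+1}=1$ attains the Weil bound over $\F_{r^2}$ and is therefore supersingular. Over $\Fbar$ it is isomorphic to $y^r-y=x^{r+1}$. Recall also that a curve dominated over $\Fbar$ by a supersingular curve is supersingular. The curves of this section are Fermat quotients of the kind considered in \cite{Aok} and \cite{Re}, and we claim no novelty for them.

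\begin{prop}\label{prop: fermat}
Let $N$ be semiprimitive and let $e_1,e_2,e_3$ be pairwise coprime divisors of $N$, one of which is even if $N$ is even. Then there is a supersingular curve over $\F_p$ whose genus satisfies (\ref{eq: genus1}).
\end{prop}

\begin{proof}
There are positive integers $a_1,a_2,a_3$ whose sum is divisible by $N$ and such that $\gcd(a_i,N)=e_i$. Indeed, it is enough to find them modulo the power of each prime $\ell$ in $N$. If $\ell\nmid e_1e_2e_3$, then $\ell$ is odd and we take $(1,1,-2)$. If, say, $\ell^j$ exactly divides $e_1$ with $j\geq1$, we take $(\ell^j,1,-1-\ell^j)$.

The curve $v^N=u^{a_1}(1-u)^{a_2}$ is a connected tame cover of the line, with $e_1,e_2,e_3$ points above $0,1,\infty$ and no ramification elsewhere. The Riemann--Hurwitz formula gives (\ref{eq: genus1}). The curve is dominated by $x^N+y^N=1$ through $(u,v)=(x^N,x^{a_1}y^{a_2})$, and hence by a Hermitian curve.
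\end{proof}

\begin{lema}\label{lem: twists}
If $n$ is semiprimitive, then the curve $\tilde C\colon y^Q-y=x^n$ is supersingular for every power $Q=p^e$.
\end{lema}

\begin{proof}
The curve $\tilde C$ is a Galois cover of the $x$-line with group $\F_Q$. Its subcovers of degree $p$ are the curves
$$
C_\lambda\colon w^p-w=\lambda x^n\,,\qquad w=\sum_{i=0}^{e-1}(\lambda y)^{p^i}\,,\qquad\lambda\in\F_Q^*/\F_p^*\,.
$$
Decomposing the Tate module under $\F_Q$, we see that $J(\tilde C)$ is isogenous to $\prod_\lambda J(C_\lambda)$. Each $C_\lambda$ is a twist of $C_1$. If $n$ divides $r+1$, then $C_1$ is dominated by $y^r-y=x^{r+1}$, and so it is supersingular.
\end{proof}

\begin{prop}\label{prop: free}
Let $n>1$ be semiprimitive, let $c\geq1$ be prime to $p$, and put $Q=p^{\ord_c(p)}$. If $\gcd(n,Q-1)=1$, then there is a supersingular curve over $\F_p$ whose genus satisfies (\ref{eq: genus2}).
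\end{prop}

\begin{proof}
Put $m=(Q-1)/c$ and choose $a\geq1$, $b\geq0$ with $am=1+bn$. The curve
$$
v^n=u^a(u^c-1)
$$
is dominated by $\tilde C$ through $(u,v)=(y^m,xy^b)$, so it is supersingular by Lemma~\ref{lem: twists}. Both $a$ and $a+c\equiv aQ$ are units modulo $n$. Thus the curve is totally ramified over the $u$-line at $0$, at $\infty$ and at the $c$ roots of $u^c-1$, and $2g-2=-2n+(c+2)(n-1)$.
\end{proof}

We now fix a supply of semiprimitive integers. Let $\psi$ be the quadratic character of $\Q(\sqrt{-p})$, viewed modulo $4p$, and let $\chi_4$ be the nontrivial character modulo $4$. For $n$ prime to $2p$ we have $\psi(n)=(\frac np)$ if $p\equiv3\pmod4$, and $\psi(n)=\chi_4(n)(\frac np)$ if $p\equiv1\pmod4$. Put
\begin{align*}
\cP_0&=\{\ell\equiv3\bmod4\ :\ \psi(\ell)=1\}\,,\\
\cP_1&=\{\ell\equiv5\bmod8\ :\ p\text{ is a square but not a fourth power modulo }\ell\}\,.
\end{align*}
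Let $\cP=\cP_0\cup\cP_1$, and let $\cS$ be the set of positive integers all of whose prime factors lie in $\cP$.

\begin{lema}\label{lem: S}
Every $n\in\cS$ satisfies $\psi(n)=1$ and divides $p^k+1$ for some odd $k$. Moreover,
\begin{equation}\label{eq: mertens}
\sum_{\ell\leq x,\ \ell\in\cP}\frac1\ell=\delta\log\log x+O(1)\,,\qquad\text{where }\delta=\frac5{16}\,.
\end{equation}
\end{lema}

\begin{proof}
For $\ell\in\cP$ we have $\psi(\ell)=1$ and $\ord_\ell(p)\equiv2\pmod4$. The order of $p$ modulo any power $\ell^j$ is then also twice an odd number $k_0$, and $p^k\equiv-1\pmod{\ell^j}$ for all odd multiples $k$ of $k_0$. This gives the first assertion. The sets $\cP_0$ and $\cP_1$ are defined by Frobenius conditions in the field $\Q(\zeta_8,p^{1/4})$, of degree $16$, and have densities $1/4$ and $1/16$. Hence (\ref{eq: mertens}) follows from the Chebotarev theorem with its classical error term.
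\end{proof}

The sieve estimates (S1)--(S3) used below are stated in Section~\ref{sec: appendix}.

\section{The genera of Fermat quotients}\label{sec: AP}

In this section we prove Theorem~\ref{teo: AP}. Write $h=2g-2$. After passing to a subprogression, we have to consider the integers $h\equiv h_0\pmod M$, where $h_0$ is even, $4p$ divides $M$, and $h_0\not\equiv2\pmod3$ if $p=3$. Put $\kappa=2$ if $p=3$ and $3\mid h_0$, and $\kappa=1$ otherwise. Implied constants may depend on $M$.

Let $n,d_1,d_2,d_3\in\cS$, with the $d_i$ pairwise coprime. The integer $N=\kappa^2nd_1d_2d_3$ is semiprimitive, by Lemma~\ref{lem: S} and because $4\mid3^k+1$ for odd $k$. By Proposition~\ref{prop: fermat},
\begin{equation}\label{eq: h}
h=\kappa^2nd_1d_2d_3-\kappa d_1-d_2-d_3
\end{equation}
is $2g-2$ for a supersingular curve over $\F_p$.

\subsection{Local conditions}

\begin{lema}\label{lem: local}
There are units $b_0,\dots,b_3$ modulo $M$ with $\psi(b_i)=1$ and
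$$
\kappa^2b_0b_1b_2b_3\equiv h_0+\kappa b_1+b_2+b_3\pmod M\,.
$$
\end{lema}

\begin{proof}
Call $B$ the right-hand side. At a prime not dividing $2p$, one of the choices $(b_1,b_2,b_3)=(1,1,\pm1)$ makes $B$ a unit, and we solve for $b_0$.

If $\kappa=2$, take $b_0=b_1=b_3=1$ and $b_2=(h_0+3)/3$ at the prime $2$. At the prime $3$, take $b_1=b_2=b_3=1$ and $b_0=(h_0+4)/4$, which is $1$ modulo $3$.

Suppose that $\kappa=1$. It is enough to find units $b_1,b_2,b_3$ modulo $4p$ with $\psi(b_i)=\psi(B)=1$. For $p=3$ we take $b_i=1$. For $p\equiv3\pmod4$ and $p\geq7$, every class modulo $p$ is a sum of three nonzero squares by the Cauchy--Davenport theorem, so we can make $B\equiv1\pmod p$.

Finally, let $p\equiv1\pmod4$. Odd numbers satisfy $b_1+b_2+b_3\equiv-b_1b_2b_3\pmod4$, so $\chi_4(B)=\epsilon\chi_4(b_1b_2b_3)$ with a sign $\epsilon$ that depends only on $h_0$. Choose units $b_2,b_3$ modulo $p$ with $h_0+b_2+b_3\neq0$. As $b_1$ runs through $\F_p^*$, the quotient $B/b_1$ takes every value except $1$. Since $p\geq5$, we can choose $b_1$ so that the Legendre symbol of $b_1b_2b_3B$ is $\epsilon$. Now fix the $b_i$ modulo $4$ by $\chi_4(b_i)=(\frac{b_i}p)$. Then $\psi(b_i)=1$ and $\psi(B)=\epsilon^2=1$.
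\end{proof}

\subsection{The two moments}

Let $X$ be large, and put $L=\log X$ and $Y=X^{1/100}$. By a \emph{triple} we mean $(d_1,d_2,d_3)\in\cS^3$ such that
$$
Y<d_i\leq Y^{11/10}\,,\qquad d_i\equiv b_i\pmod M\,,\qquad D=d_1d_2d_3\text{ is squarefree}.
$$
Let $R(h)$ be the number of solutions of (\ref{eq: h}) consisting of a triple and an $n\in\cS$ with $n\equiv b_0\pmod M$ and $\kappa^2nD\leq X$. If $R(h)>0$, then $0<h\leq X$ and $h\equiv h_0\pmod M$.

\begin{lema}\label{lem: first}
One has $\sum_hR(h)\gg XL^{4\delta-1}$.
\end{lema}

\begin{proof}
Let $\cW$ consist of the primes in $\cP_0$ and of the products $w$ of two distinct primes in $\cP_0$, both greater than $w^{1/3}$. Consider a unit class modulo $M$ on which $\psi=1$. If it is $3$ modulo $4$, all its primes lie in $\cP_0$; otherwise it is a product of two such classes. In either case it contains $\gg U/\log U$ elements of $\cW\cap(U/2,U]$ for large $U$.

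For $j\in\{1,3\}$ we also have
\begin{equation}\label{eq: harmonic}
\sum_{x}\frac{j^{\omega(x)}}x\gg L^{j\delta}\,,
\end{equation}
the sum being over squarefree $x\in\cS$ prime to $M$ with $x\leq Y^{1/20}$. To see this, sum instead over all squarefree $x\in\cS$ prime to $M$ whose prime factors are at most $Y^{1/200}$. This sum is $\gg L^{j\delta}$ by (\ref{eq: mertens}). The mean of $\log x$ with respect to its weights is at most $\frac3{200}\log Y+O(1)$, so at least half of it comes from $x\leq Y^{1/20}$.

Take $d_i=x_iw_i$, where $x_1x_2x_3$ is as in (\ref{eq: harmonic}) and $w_i\in\cW\cap(Y,Y^{21/20}]$ lies in the class of $b_ix_i^{-1}$. The sum of $1/(w_1w_2w_3)$ is $\gg1$, and the terms in which two of the $w_i$ share a factor contribute $o(1)$. Thus $\sum1/D\gg L^{3\delta}$, summed over triples. For a given triple put $U=X/(\kappa^2D)$ and take $n=xw$, with $x$ as in (\ref{eq: harmonic}) and $w\in\cW\cap(U/2x,U/x]$ in the class of $b_0x^{-1}$. This gives $\gg UL^{\delta-1}$ values of $n$. All these factorizations are unique, because the prime factors of the $w_i$ and of $w$ exceed $Y^{1/3}$.
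\end{proof}

\begin{lema}\label{lem: progression}
For $1\leq k\leq Y^2$ and any $a$, one has
$$
\sum_{\substack{Y^{1/2}<x\leq Y^2\\ x\in\cS,\ x\equiv a\bmod k}}\frac1x\ll L^\delta k^{-1/20}\,.
$$
\end{lema}

\begin{proof}
If $k\leq Y^{1/4}$, apply (S1) to the terms of the progression in each dyadic interval, sifting by the primes $\ell\leq Y^{1/4}$ outside $\cP$ that do not divide $k$. The sum is $\ll L^\delta/\varphi(k)$. If $k>Y^{1/4}$, it is trivially $\ll Y^{-1/2}+L/k\ll Y^{-1/8}$.
\end{proof}

\begin{prop}\label{prop: second}
One has $\sum_hR(h)^2\ll XL^{8\delta-2}$.
\end{prop}

\begin{proof}
For two triples $(d_i)$ and $(d_i')$, put $G=\gcd(D,D')$ and
$$
t=(\kappa d_1+d_2+d_3)-(\kappa d_1'+d_2'+d_3')\,.
$$
We have to count the $n,n'\in\cS$ with $nD,n'D'\leq X$ and $\kappa^2(nD-n'D')=t$.

\emph{Terms with $t\neq0$.} There are no solutions unless $G\mid t$. The integer solutions are of the form $n=n_1+xD'/G$, $n'=n_1'+xD/G$, with $x$ in an interval of length $XG/(DD')\geq X^{1/2}$. Every odd prime $\ell\notin\cP$ excludes two classes of $x$ if $\ell\nmid t$, and at least one if $\ell\mid t$. By (S1), the number of solutions is
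$$
\ll\frac{XG}{DD'}\,L^{2\delta-2}\sum_{u\mid t}\frac1u\,,
$$
where $u$ runs over odd squarefree integers. It is therefore enough to show that
\begin{equation}\label{eq: eu}
\sum_{e,u}\frac eu\sum_{\substack{e\mid D,\ e\mid D'\\ [e,u]\mid t,\ t\neq0}}\frac1{DD'}\ll L^{6\delta}\,,
\end{equation}
where $e$ and $u$ are odd and squarefree and $[e,u]$ is their least common multiple.

Put $k=[e,u]$. The inner sum is empty unless $k\leq4Y^{11/10}$. There are $9^{\omega(e)}$ pairs of factorizations $e=e_1e_2e_3=e_1'e_2'e_3'$; fix one and write $d_i=e_ix_i$, $d_i'=e_i'x_i'$. Choose $i$ with $e_i\leq e^{1/3}$. Then $x_i>Y^{1/2}$. Once the other five variables are fixed, the condition $k\mid t$ confines $x_i$ to one class modulo $k/e_i\geq k^{2/3}$, since $\kappa e_i$ is prime to $k/e_i$. We use Lemma~\ref{lem: progression} for $x_i$ and (\ref{eq: mertens}) for the other five. The left-hand side of (\ref{eq: eu}) is then
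$$
\ll L^{6\delta}\sum_{e,u}\frac{9^{\omega(e)}}{eu\,[e,u]^{1/30}}\,,
$$
and the series converges because $[e,u]\geq\sqrt{eu}$.

\emph{Terms with $t=0$.} Now $nD=n'D'$ is the product of $[D,D']$ and an element of $\cS$. By (S1), there are $\ll XL^{\delta-1}/[D,D']$ solutions. The pairs of triples that are permutations of each other contribute $\ll XL^{4\delta-1}$, which is acceptable since $4\delta>1$.

For any other pair, some $d_i$ differs from $d_1',d_2',d_3'$. Put $g_{jk}=\gcd(d_j,d_k')$ and write
$$
d_j=a_jg_{j1}g_{j2}g_{j3}\,,\qquad d_k'=a_k'g_{1k}g_{2k}g_{3k}\,.
$$
Then $[D,D']$ is the product of these fifteen variables. One of the four factors of $d_i$ exceeds $Y^{1/4}$. The equation $t=0$ is linear in that factor, and its coefficient is nonzero, because $d_i\neq d_k'$ for all $k$ and all these numbers are odd. So that factor is determined by the other fourteen. The sum of $1/[D,D']$ over such pairs is thus $\ll Y^{-1/4}L^{14}$, which is negligible.
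\end{proof}

By Lemma~\ref{lem: first}, Proposition~\ref{prop: second} and the Cauchy--Schwarz inequality, $R(h)>0$ for $\gg X$ values of $h$. This proves Theorem~\ref{teo: AP}.

\section{The family with a free parameter}\label{sec: almost}

In this section we prove Theorem~\ref{teo: almost}. The multiples of $p^s$ have density $p^{-s}$, so it is enough to treat the $g$ exactly divisible by a fixed power $p^s$. Implied constants may depend on $s$. Define $f$ and $n_0$ as follows:
$$
\begin{array}{l|c|l}
 & f & n_0\\\hline
p=3,\ s\geq1 & 2\cdot3^s & 1+f\\
p\equiv1\bmod4,\ s=0 & 2 & n_0\equiv3\bmod4,\ (\tfrac{n_0}p)=-1\\
p\equiv1\bmod4,\ s\geq1,\ g\text{ even} & 4p^s & 1+f
\end{array}
$$
Put $W=2pf$, a multiple of $4p$. In each case $2g/f$ is an integer prime to $p$ and $\psi(n_0)=1$. Moreover, $(n-1)/f$ is an integer prime to $2p$ whenever $n\equiv n_0\pmod W$.

We consider the $g\leq X$ of the given type, and we now write
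$$
z=\tfrac12\log X\,,\qquad L=\log z\,,\qquad\Lambda=\log L\,,\qquad y=L^5\,.
$$
Let $\cP_y$ be the set of $\ell\in\cP$ such that $\ord_\ell(p)$ has a prime factor greater than $y$. Let $\cS_y$ be the set of positive integers all of whose prime factors lie in $\cP_y$.

\subsection{The condition on orders}

\begin{lema}\label{lem: reduction}
Apart from $o(X)$ exceptions, every $g\leq X$ with the following property lies in $\cG_p$: one has $2g=c(n-1)$ with $p\nmid c$, $n\in\cS_y$ and $n\leq z^2$.
\end{lema}

\begin{proof}
For $\ell\in\cP_y$, choose a prime $r_\ell>y$ dividing $\ord_\ell(p)$. If Proposition~\ref{prop: free} does not apply to $(n,c)$, then some $\ell\mid n$ satisfies $\ord_\ell(p)\mid\ord_c(p)$, and hence $r_\ell\mid\varphi(c)$. So $c$ is divisible by $r_\ell^2$ or by a prime $q\equiv1\pmod{r_\ell}$. By the Brun--Titchmarsh inequality, the sum of $1/q$ over such primes $q\leq2X$ is $\ll L/y$. Since $c\leq2X/(n-1)$, the number of exceptions is
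$$
\ll\sum_{1<n\leq z^2}\omega(n)\,\frac Xn\,\frac Ly\ll\frac{XL^3}y=o(X)\,.\qedhere
$$
\end{proof}

Few primes are lost in passing from $\cP$ to $\cP_y$.

\begin{lema}\label{lem: orders}
For every $U\geq2$, one has
$$
\sum_{\ell\in\cP\smallsetminus\cP_y,\ \ell>U}\frac1\ell\ll(\log y)^9\,U^{-1/(4\log y)}\,.
$$
In particular, $\sum_{\ell\in\cP\smallsetminus\cP_y}1/\ell\leq2\log\log y+O(1)$.
\end{lema}

\begin{proof}
The primes $\ell$ with $\ord_\ell(p)=k$ divide $p^k-1$, so there are $O(k)$ of them. They are congruent to $1$ modulo $k$, so the sum of their reciprocals is $\ll\log(2k)/k$. The orders $k\leq U^{1/4}$ account for $O(U^{1/2})$ primes, which contribute $O(U^{-1/2})$. For the other orders put $\sigma=1/\log y$. As $\log(2k)\ll k^\sigma\log y$ and $k$ has no prime factor greater than $y$, they contribute
$$
\ll(\log y)\,U^{-\sigma/4}\prod_{q\leq y}(1-q^{2\sigma-1})^{-1}\ll(\log y)^9\,U^{-\sigma/4}\,.
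$$
The last assertion follows on taking $U=\exp((\log y)^2)$.
\end{proof}

\subsection{Estimates at one scale}

Put $\varepsilon=1/500$, so that
\begin{equation}\label{eq: margin}
(1-3\varepsilon)\log2>0.688>11/16=1-\delta\,.
\end{equation}
Call a prime $q$ \emph{low} if $L^\varepsilon<\log q\leq L^{1-\varepsilon}$. Call $d$ \emph{admissible} if it is a product of at most $\Lambda$ distinct low primes. For such $d$ we have $d/\varphi(d)\ll1$ and $\log d\leq\Lambda L^{1-\varepsilon}$.

Let $\eta=1/(10s_0)$, with $s_0$ as in (S2). Let $Z\leq z$ satisfy $\eta\log Z\geq L^{1-\varepsilon/2}$. Define $\cM_d=\cM_d(Z)$ as the set of squarefree $m$ with $1<m\leq Z$, having no prime factor up to $Z^\eta$, and such that $1+fdm\in\cS_y$. For a set $\cM$ of positive integers write $\mu(\cM)=\sum_{m\in\cM}1/m$. Finally, put
$$
\rho=\prod_{\ell\leq Z,\ \ell\notin\cP_y}\Big(1-\frac1\ell\Big)\,.
$$
By (\ref{eq: mertens}) and Lemma~\ref{lem: orders},
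\begin{equation}\label{eq: rho}
\rho\gg L^{-11/16}\Lambda^{-2}\,.
\end{equation}

\begin{prop}\label{prop: scale}
There is a set $\cE=\cE(Z)$ with $\mu(\cE)\ll1/L$ such that, for admissible $d\neq d'$ and $\Delta=|d-d'|$, the following hold uniformly in $Z$:
\begin{enumerate}[i)]
\item $\mu(\cM_d)\ll\rho$ and $\mu(\cM_d\cap\cM_{d'})\ll\rho^2(\Delta/\varphi(\Delta))^2$;
\item $\mu(\cM_d)\gg\rho$ if $d\notin\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i)$, we apply (S1) to the $m$ in $(U,2U]$, where $Z^\eta\leq U\leq Z$, sifting by the primes $3<\ell\leq Z^\eta$. Every such $\ell$ excludes the class $0$. If $\ell\notin\cP_y$ and $\ell\nmid fdd'\Delta$, then membership in $\cM_d\cap\cM_{d'}$ excludes two more classes. The number of remaining $m$ is $\ll U\rho^2(\Delta/\varphi(\Delta))^2/\log Z$. Summing over dyadic intervals gives the second bound. The first is obtained in the same way, with one linear form.

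For $ii)$, let $E(k)$ be as in (S3), and let $\cE$ be the set of $d\leq Z^{1/20}$ with
$$
\sum_{e\leq Z^{1/10}}E(Wde)>\frac1{d(\log Z)^2}\,.
$$
Then (S3) gives $\mu(\cE)\ll(\log Z)^{-3}\ll1/L$. Let $d\notin\cE$ be admissible, and note that $d\leq Z^{1/20}$.

Let $\mathcal N$ be the set of $n'\in\cS_y$ prime to $d$ with $n'\leq Z^{1/4}$ and $n'\equiv-n_0\pmod4$. We claim that
\begin{equation}\label{eq: N}
\mu(\mathcal N)\gg\rho\log Z\,.
\end{equation}
Each integer up to $Z^{1/16}$ is the product of an element of $\cS_y$ prime to $d$ and an integer composed of the remaining primes. Hence the elements of $\cS_y$ prime to $d$ and at most $Z^{1/16}$ have reciprocal sum $\gg\rho\log Z$. Those in the wrong class modulo $4$ can be multiplied by a prime of $\cP_0\cap\cP_y$ in $(Z^{1/8},Z^{3/16}]$, and these primes have reciprocal sum $\gg1$ by Lemma~\ref{lem: orders}. This proves (\ref{eq: N}).

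Fix $n'\in\mathcal N$ and consider the primes $\ell\in(Z^{1/2},Z^{3/4}]$ with
$$
n'\ell\equiv n_0\pmod W\,,\qquad n'\ell\equiv1\pmod d\,.
$$
They satisfy $\ell\equiv3\pmod4$ and $\psi(\ell)=1$, so they lie in $\cP_0$. To each of them attach the integer $m=(n'\ell-1)/(fd)$, with weight $1/\ell$. We have $1<m\leq Z$, and $m$ is prime to $2pn'$. For squarefree $e$ prime to $2pn'$, the condition $e\mid m$ puts $\ell$ in one unit class modulo $Wde$. Thus (S2) applies with $A=\log(3/2)/\varphi(Wd)$, with $|R_e|\leq E(Wde)$, and with
$$
\gamma(q)=0\ \text{ if }q\mid2pn'\,,\qquad\gamma(q)=\frac1q\ \text{ if }q\mid d\,,\qquad\gamma(q)=\frac1{q-1}\ \text{ otherwise}.
$$
Since $d\notin\cE$, the $m$ with no prime factor up to $Z^\eta$ have total weight $\gg1/(d\log Z)$.

Distinct pairs $(n',\ell)$ give distinct $m$, because $\ell>n'$. As $1/m\geq d/(n'\ell)$, it follows from (\ref{eq: N}) that the sifted integers $m$ have reciprocal sum $\gg\rho$. They belong to $\cM_d$ unless $m$ is not squarefree or $\ell\notin\cP_y$. The first exception contributes $\ll Z^{-\eta}\log Z$. By Lemma~\ref{lem: orders}, the second contributes
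$$
\ll d\,L\,\Lambda^9\exp\Big(-\frac{\log Z}{40\Lambda}\Big)\,.
$$
Both are $o(\rho)$, by (\ref{eq: rho}) and the bounds $\log d\leq\Lambda L^{1-\varepsilon}$ and $\log Z\geq L^{1-\varepsilon/2}$.
\end{proof}

\subsection{Independent scales}

Choose $g\leq X$ of the given type uniformly at random. The product of the primes up to $z$ is $X^{1/2+o(1)}$. By the Chinese remainder theorem, at the cost of an error $o(1)$ in total variation, we may treat the events $q\mid g$, for $q\leq z$ and $q\nmid2p$, as independent with probabilities $1/q$.

Put $J=\lfloor\varepsilon\Lambda/(2\log(1/\eta))\rfloor$ and $Z_j=z^{\eta^j}$ for $0\leq j<J$. Proposition~\ref{prop: scale} applies to each $Z_j$. The intervals $(Z_j^\eta,Z_j]$ are disjoint and contain no low prime. Let $\cD$ be the set of squarefree products of the low primes dividing $g$.

\begin{lema}\label{lem: divisors}
With probability $1-o(1)$ the following hold:
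\begin{enumerate}[i)]
\item every $d\in\cD$ is admissible, and $|\cD|\geq L^{(1-3\varepsilon)\log2}$;
\item $\cD$ meets none of the sets $\cE(Z_j)$;
\item the sum of $(\Delta/\varphi(\Delta))^2$ over the pairs $d\neq d'$ in $\cD$, where $\Delta=|d-d'|$, is $\ll\Lambda^{1/2}|\cD|^2$.
\end{enumerate}
\end{lema}

\begin{proof}
The number of low primes dividing $g$ has mean $(1-2\varepsilon)\Lambda+o(1)$ and variance at most $\Lambda$, so $i)$ follows from Chebyshev's inequality. A given $d$ lies in $\cD$ with probability at most $1/d$, so $ii)$ fails with probability $\ll J/L$.

For $iii)$, choose $d,d'$ independently and uniformly in $\cD$. Let $\ell\leq L^{1/2}$, and let $\chi$ be a nontrivial character modulo $\ell$. The expectation of $\chi(d)\overline{\chi(d')}$, over $g$ as well as $d$ and $d'$, is
$$
\prod_{q\text{ low}}\Big(1-\frac{1-\operatorname{Re}\chi(q)}{2q}\Big)\ll L^{-0.49}\,,
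$$
because $\sum_{q\text{ low}}\chi(q)/q=O(1)$ by the Siegel--Walfisz theorem. Hence $\ell$ divides $d-d'$ with probability at most $1/(\ell-1)+O(L^{-0.49})$. It follows that
$$
B(d,d')=\sum_{\ell\leq L^{1/2},\ \ell\mid d-d'}\ell^{-1/2}
$$
has bounded expectation. By Markov's inequality, its average over $\cD^2$ is at most $\Lambda^{1/2}$ with probability $1-o(1)$.

Suppose that $i)$ holds and that $d\neq d'$, and write $B=B(d,d')$. Then $\Delta\leq z$ has $O(L)$ prime factors, and those exceeding $L^{1/2}$ have bounded reciprocal sum. Separating the others at $(B+2)^2$, we find $\sum_{\ell\mid\Delta}1/\ell\leq\log\log(B+3)+O(1)$. Thus $(\Delta/\varphi(\Delta))^2\ll1+B$, and $iii)$ follows.
\end{proof}

We can now finish the proof of Theorem~\ref{teo: almost}. Condition on a set $\cD$ satisfying Lemma~\ref{lem: divisors}. For each $Z_j$ we have $|\cD|\rho\geq1$, by (\ref{eq: margin}) and (\ref{eq: rho}). Let $\cM^{(j)}$ be the union of the sets $\cM_d(Z_j)$ for $d\in\cD$. Proposition~\ref{prop: scale} and the Cauchy--Schwarz inequality give
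$$
\mu(\cM^{(j)})\gg\frac{|\cD|^2\rho^2}{|\cD|\rho+\Lambda^{1/2}|\cD|^2\rho^2}\gg\Lambda^{-1/2}\,.
$$
Let $m_j$ be the product of the primes in $(Z_j^\eta,Z_j]$ that divide $g$. It equals a given $m\in\cM^{(j)}$ with probability at least
$$
\frac1m\prod_{Z_j^\eta<q\leq Z_j}\Big(1-\frac1q\Big)\gg\frac1m\,.
$$
So the events $m_j\in\cM^{(j)}$ have probability $\gg\Lambda^{-1/2}$. They are independent and there are $J\gg\Lambda$ of them, so one of them occurs with probability $1-o(1)$.

When this happens, there is $d\in\cD$ such that $n=1+fdm_j$ lies in $\cS_y$, and $n\leq z^2$. The integer $dm_j$ divides $g$ and is prime to $2p$, so $c=2g/(n-1)$ is an integer prime to $p$. Lemma~\ref{lem: reduction} completes the proof.\qed

\begin{rem}\label{rem: classes}
The classes left out of Theorem~\ref{teo: almost} are forced by the relation $\psi(n)=1$ on $\cS$. If $p=3$, it gives $3\mid n-1$, and so $3\mid g$ in (\ref{eq: genus2}). If $p\equiv1\pmod4$ and $p\mid g$, then $n\equiv1\pmod p$; hence $n\equiv1\pmod4$ and $g$ is even. For the remaining primes $p\equiv3\pmod4$, $p>3$, the relation excludes no class: one may take $f=2p^s$, with $n_0=1+f$ if $s\geq1$, and with $n_0\equiv3\pmod4$, $n_0\equiv4\pmod p$ if $s=0$.
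\end{rem}

\section{Appendix: Sieve estimates}\label{sec: appendix}

\begin{enumerate}
\item[(S1)] (Upper bound sieve, \cite[Theorem 2.2]{HR}.) Let $2\leq V\leq U$. Remove from an interval of length $U$, for each prime $\ell\leq V$, a set of $\nu(\ell)\leq\min(3,\ell-1)$ classes modulo $\ell$. The number of remaining integers is $\ll U\prod_{\ell\leq V}(1-\nu(\ell)/\ell)$, with an absolute constant.

\item[(S2)] (Fundamental lemma, \cite[Fundamental Lemma 6.3]{IK}.) Let $(a_m)$ be a finitely supported sequence of nonnegative numbers. For squarefree $e$ write $\sum_{e\mid m}a_m=\gamma(e)A+R_e$, where $A\geq0$ and $\gamma$ is multiplicative, with $\gamma(2)=0$ and $0\leq\gamma(q)\leq1/(q-1)$. There is an absolute constant $s_0\geq1$ such that, for $V\geq2$, the sum of $a_m$ over the $m$ with no prime factor up to $V$ is at least
$$
\frac A2\prod_{q\leq V}(1-\gamma(q))-\sum_{\substack{e\leq V^{s_0}\\ e\text{ squarefree}}}|R_e|\,.
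$$

\item[(S3)] (Bombieri--Vinogradov theorem, \cite[Theorem 17.1]{IK}.) Put
$$
E(k)=\max_{\gcd(a,k)=1}\Bigg|\sum_{\substack{Z^{1/2}<\ell\leq Z^{3/4}\\ \ell\equiv a\bmod k}}\frac1\ell-\frac{\log(3/2)}{\varphi(k)}\Bigg|\,,
$$
and let $\tau$ be the divisor function. Then $\sum_{k\leq Z^{1/5}}\tau(k)E(k)\ll(\log Z)^{-5}$. Without the weight $\tau(k)$, this holds with any power of $\log Z$ and follows from the usual statement by partial summation. The weight is inserted by the Cauchy--Schwarz inequality and the trivial bound $E(k)\ll(\log Z)/k$.
\end{enumerate}

\end{document}
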